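\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\prt}{par}
\DeclareMathOperator{\Chi}{Chi}

\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\KK{\mathbb K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\title[Hypercyclic shifts on directed trees: a short proof]{Hypercyclic and mixing shifts on directed trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the characterization, due to Grosse-Erdmann and Papathanasiou, of hypercyclic, weakly mixing and mixing weighted backward shifts on the spaces $\ell^p$ and $c_0$ of a directed tree. For rooted and unrooted trees alike, necessity follows from one inequality applied to one pair of vectors, and sufficiency from the case of equality.
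\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dynamics of weighted shifts}
Weighted shifts are among the few operators whose dynamics can be read off from their coefficients. For shifts on $\NN$ and $\ZZ$, Salas \cite{Sal95} expressed hypercyclicity in terms of products of consecutive weights, and Costakis and Sambarino \cite{CoSa04} did the same for mixing.

Jab{\l}o\'nski, Jung and Stochel \cite{JJS12} allowed the index set to be any directed tree, and Mart\'{\i}nez-Avenda\~{n}o \cite{Mar17} found necessary conditions and sufficient conditions for hypercyclicity in that setting. The gap was closed by Grosse-Erdmann and Papathanasiou \cite{GrPa23}. They determined the hypercyclic, the weakly mixing and the mixing backward shifts on spaces of type $\ell^p$ and $c_0$, first for rooted trees \cite[Theorems 4.3 and 4.4]{GrPa23} and then for unrooted ones \cite[Theorems 5.2 and 5.3]{GrPa23}. Our purpose is to obtain these four theorems from a single short argument.

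\subsection{Earlier proofs}
Most of the work in \cite{GrPa23} lies in the unrooted case. To prove necessity, the authors exhaust the tree by finite sets, select in each set one vertex per generation, take the exponent so large that certain supports separate and certain ancestors merge, and then distinguish two cases. To prove sufficiency, they construct two families of maps for a variant of the Hypercyclicity Criterion, again distinguishing two cases.

The result has since been extended to Fr\'echet sequence spaces by the same authors \cite[Appendix 1]{GrPaChaos}, and to $\mathcal F$-transitivity by Abakumov and Abbar \cite{AbAb24}. Both papers treat rooted and unrooted trees separately, work with finite sets of vertices, and rely on criteria of the same kind. Cobollo, Ernst, Menet and Peris \cite{CEMP26} have placed the case of the real space $\ell^1$ within the theory of Lipschitz-free operators. An analogue for semigroups on metric trees is due to Mangino and Vargas-Moreno \cite{MaVa26}.

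\subsection{The present proof}
Let $d_n(f,g)$ be the distance from a pair $(f,g)$ to the graph of $B^n$, where $B$ is the backward shift. We bound this distance from below by each coordinate of $B^nf-g$, see Lemma \ref{l-dist}. For the pair $(h,-h)$, where $h$ is any strictly positive vector, no cancellation can occur, and the bound gives the necessary conditions at all vertices at once. For pairs made up of a unit sequence and zero the bound is an equality, which gives sufficiency. The exhaustion, the generations, the separation of supports and the two case distinctions all disappear. Nor do we have to treat the spaces separately or to exclude leaves.

Several ingredients are known. The relation $\liminf_n d_n(f,g)=0$ says that $g$ lies in the extended limit set $J(f)$ studied by Costakis and Manoussos \cite{CoMa12}. Proposition \ref{p-dist}(b) below is a form of the blow-up/collapse argument of Godefroy and Shapiro \cite{GoSh91}, and it takes the place of \cite[Proposition 5.1]{GrPa23}. Testing a positive operator on two vectors of opposite sign is a device from the theory of translation and composition semigroups, see \cite{DSW97}, \cite{Kal07}. The duality formula \eqref{eq-dual} is equivalent to the reverse H\"older inequality used in \cite{GrPa23}, and we move the weights from the space to the operator by the standard conjugacy, as is done there. What we add is the sharp estimate of Lemma \ref{l-dist} and its use with one vector of full support. The only result from dynamics that we use without proof is Birkhoff's transitivity theorem.

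\subsection{Linear dynamics}
Let $T$ be a bounded operator on a separable Banach space $X\neq\{0\}$. It is \textit{hypercyclic} if some orbit $\{T^nx:n\geq 0\}$ is dense. It is \textit{weakly mixing} if $T\oplus T$ is hypercyclic on $X\times X$, in which case $T$ is clearly hypercyclic too. It is \textit{topologically transitive} if any two non-empty open sets $U,W\subset X$ satisfy $T^n(U)\cap W\neq\varnothing$ for some $n$, and \textit{mixing} if they do so for all large $n$. Birkhoff's theorem \cite[Theorem 1.2]{BM09} states that $T$ is hypercyclic exactly when it is topologically transitive.

For $n\geq 1$ and $f,g\in X$ we put
\[
d_n(f,g)=\inf_{z\in X}\max\big(\|f-z\|,\|T^nz-g\|\big).
\]
This is the distance, in the maximum norm of $X\times X$, from $(f,g)$ to the graph of $T^n$. As the graph is a linear subspace, $d_n$ is a seminorm on $X\times X$ with $d_n(f,g)\leq\max(\|f\|,\|g\|)$. Writing $U_\eps(f)$ for the open ball of radius $\eps$ around $f$, we have
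\begin{equation}\label{eq-balls}
d_n(f,g)<\eps\quad\Longleftrightarrow\quad T^n(U_\eps(f))\cap U_\eps(g)\neq\varnothing .
\end{equation}
Throughout, $(n_k)_k$ denotes a strictly increasing sequence of positive integers.

\begin{proposition}\label{p-dist}
{\rm (a)} Let $f,g\in X$. If $T$ is hypercyclic, then $d_{n_k}(f,g)\to0$ for some $(n_k)_k$. If $T$ is mixing, one can take $n_k=k$.

{\rm (b)} If $d_{n_k}\to0$ pointwise on a subset of $X\times X$ with dense linear span, then $T$ is weakly mixing. If moreover $n_k=k$, then $T$ is mixing.
\end{proposition}

\begin{proof}
(a) Given $\eps>0$, pick $z\in U_\eps(f)$ on a dense orbit. Since $X$ has no isolated points, every tail of this orbit is dense. Hence $T^nz\in U_\eps(g)$ for infinitely many $n$, and so $\liminf_n d_n(f,g)=0$. The second claim is immediate from \eqref{eq-balls}.

(b) The seminorm $\limsup_k d_{n_k}$ is dominated by the norm and vanishes on a set with dense span, so it is zero. By \eqref{eq-balls}, any non-empty open sets $U,W$ then satisfy $T^{n_k}(U)\cap W\neq\varnothing$ for all large $k$. For $n_k=k$ this is the mixing property. In general, one $k$ serves for any two such pairs of sets, so that $T\oplus T$ is topologically transitive and hence hypercyclic.
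\end{proof}

\section{Shifts on trees}

\subsection{Directed trees}
We keep the notation of \cite{GrPa23}. A \textit{directed tree} is a tree with a countable, non-empty set $V$ of vertices whose edges are oriented so that at most one edge ends at any given vertex $u$. The starting point of that edge is the \textit{parent} $\prt(u)$. For $w\in V$ and $n\geq1$ let
\[
\Chi^n(w)=\{u\in V:\prt^n(u)=w\},\qquad \Chi(w)=\Chi^1(w).
\]
These sets may be empty or infinite. The tree is \textit{unrooted} if every vertex has a parent. Otherwise it is \textit{rooted}, and then, for each $v$, the ancestor $\prt^n(v)$ exists for only finitely many $n$.

\subsection{Sequence spaces}
Let $\KK=\RR$ or $\CC$. A \textit{weight} is a family $\mu=(\mu_v)_{v\in V}$ in $\KK\setminus\{0\}$. The spaces $\ell^p(V,\mu)$, $1\leq p<\infty$, and $c_0(V,\mu)$ consist of the $f\in\KK^V$ for which $(\mu_vf(v))_{v}$ lies in $\ell^p(V)$ or $c_0(V)$, respectively, and $\|f\|$ is the norm of that family. The unit sequences $e_v=\chi_{\{v\}}$ span a dense subspace, and we have $\|e_v\|=|\mu_v|$ and $|f(v)|\leq\|f\|/|\mu_v|$.

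We write $p^*\in(1,\infty]$ for the exponent conjugate to $p$, and we set $p^*=1$ for $c_0$. The usual duality of these spaces gives, for every $A\subset V$,
\begin{equation}\label{eq-dual}
\sup\Big\{\Big|\sum_{u\in A}x(u)\Big| : x\text{ finitely supported},\ \|x\|\leq1\Big\}=\Big\|\Big(\frac1{\mu_u}\Big)_{u\in A}\Big\|_{p^*},
\end{equation}
where both sides are $0$ for $A=\varnothing$. Indeed, ``$\leq$'' is H\"older's inequality. For finite $A$, equality is attained at a multiple of $\sum_{u\in A}|\mu_u|^{-p^*}e_u$, or of a single $e_u$ if $p^*=\infty$; for infinite $A$ one passes to the supremum over finite subsets. Since $x$ can be replaced by $|x|\chi_A$, it is enough to consider $x\geq0$ with support in $A$.

\subsection{Backward shifts}
For a weight $\lambda$, the \textit{weighted backward shift} is given by
\[
(B_\lambda f)(w)=\sum_{u\in\Chi(w)}\lambda_uf(u),\quad w\in V.
\]
When we call it bounded on a space, it is understood that these series converge unconditionally for all $f$ in the space. We write $B$ if all $\lambda_u$ equal $1$.

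Let $B$ be bounded on $X=\ell^p(V,\mu)$ or $X=c_0(V,\mu)$. Then $B^ne_u=e_{\prt^n(u)}$ if this ancestor exists, and $B^ne_u=0$ otherwise. On finitely supported sequences, the bounded functional $f\mapsto(B^nf)(w)$ is therefore summation over $\Chi^n(w)$. By \eqref{eq-dual} its norm is
\[
m_n(w):=\Big\|\Big(\frac1{\mu_u}\Big)_{u\in\Chi^n(w)}\Big\|_{p^*},
\]
which is thus finite. The dynamics of $B$ will be governed by the numbers
\[
M_n(w):=\frac1{|\mu_w|}+m_n(w).
\]

\section{Dynamics of weighted backward shifts - all trees at once}

We begin with the weights on the space. Let $B$ and $X$ be as above, and let $d_n$ refer to $T=B$.

\begin{lemma}\label{l-dist}
For all $f,g\in X$, $w\in V$ and $n\geq1$,
\[
|(B^nf-g)(w)|\leq M_n(w)\,d_n(f,g),
\]
with equality if $B^nf-g=e_w$.
\end{lemma}

\begin{proof}
For any $z\in X$ we have $B^nf-g=B^n(f-z)+(B^nz-g)$, and hence
\[
|(B^nf-g)(w)|\leq m_n(w)\|f-z\|+\frac{1}{|\mu_w|}\|B^nz-g\|.
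\]
Bounding both norms by their maximum and taking the infimum over $z$ gives the inequality.

Now let $B^nf-g=e_w$. Take $x\geq0$ with finite support in $\Chi^n(w)$ and $\|x\|\leq1$. Then $B^nx=se_w$, where $s=\sum_u x(u)$. With $t=(|\mu_w|^{-1}+s)^{-1}$ and $z=f-tx$ we get
\[
\|f-z\|\leq t\quad\text{and}\quad\|B^nz-g\|=(1-ts)|\mu_w|=t,
\]
so that $d_n(f,g)\leq t$. By \eqref{eq-dual}, $s$ can be made arbitrarily close to $m_n(w)$. Therefore $d_n(f,g)\leq1/M_n(w)$.
\end{proof}

\begin{theorem}[Grosse-Erdmann and Papathanasiou]\label{t-main}
Let $\mu$ be a weight on a directed tree $V$ such that $B$ is bounded on $X$, where $X=\ell^p(V,\mu)$, $1\leq p<\infty$, or $X=c_0(V,\mu)$.

{\rm (a)} These three properties are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $B$ is hypercyclic;
\item $B$ is weakly mixing;
\item for some sequence $(n_k)_k$, every $v\in V$ satisfies
\[
M_{n_k}(v)\to\infty\quad\text{and, if $V$ is unrooted,}\quad M_{n_k}(\prt^{n_k}(v))\to\infty .
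\]
\end{enumerate}

{\rm (b)} The mixing property of $B$ is equivalent to {\rm (iii)} with $n_k=k$.
\end{theorem}

\begin{proof}
We prove (a) and (b) together. Recall that (ii) implies (i).

\textit{Necessity of} (iii). Since $V$ is countable, there is some $h\in X$ with $h(v)>0$ for all $v$. As $B$ preserves non-negativity, $B^nh+h\geq h(v)(B^ne_v+e_v)$ coordinatewise. We apply Lemma \ref{l-dist} to the pair $(h,-h)$, at $w=v$ and, if it exists, at $w=\prt^n(v)$:
\begin{equation}\label{eq-nec}
h(v)\leq M_n(v)\,d_n(h,-h),\qquad h(v)\leq M_n(\prt^n(v))\,d_n(h,-h).
\end{equation}
If $B$ is hypercyclic, Proposition \ref{p-dist}(a) provides $(n_k)_k$ with $d_{n_k}(h,-h)\to0$, and if $B$ is mixing we can take $n_k=k$. By \eqref{eq-nec}, this sequence satisfies (iii).

\textit{Sufficiency of} (iii). The case of equality in Lemma \ref{l-dist} gives
\begin{equation}\label{eq-suf}
d_n(0,-e_v)=\frac1{M_n(v)},\qquad d_n(e_v,0)=\frac1{M_n(\prt^n(v))},
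\end{equation}
the latter if $\prt^n(v)$ exists. If it does not, as happens in a rooted tree for all large $n$, then $B^ne_v=0$ and $d_n(e_v,0)=0$. Thus (iii) implies that $d_{n_k}\to0$ at all the pairs $(0,-e_v)$ and $(e_v,0)$. These span a dense subspace of $X\times X$. By Proposition \ref{p-dist}(b), $B$ is weakly mixing, and it is mixing if $n_k=k$.
\end{proof}

Let us check that (iii) is the condition stated in \cite[Theorems 4.3 and 5.2]{GrPa23}. In $M_{n_k}(v)$ the term $1/|\mu_v|$ does not depend on $k$ and can be dropped. Moreover,
\begin{equation}\label{eq-comp}
\max(a,b)\leq(a^q+b^q)^{1/q}\leq a+b\leq2\max(a,b),\quad a,b\geq0,\ 1\leq q<\infty.
\end{equation}
So, with $w_k=\prt^{n_k}(v)$, the two limits in (iii) amount to
\[
\inf_{u\in\Chi^{n_k}(v)}|\mu_u|\to0\quad\text{and}\quad\min\Big(|\mu_{w_k}|,\inf_{u\in\Chi^{n_k}(w_k)}|\mu_u|\Big)\to0
\]
on $\ell^1(V,\mu)$, and to
\[
\sum_{u\in\Chi^{n_k}(v)}\frac1{|\mu_u|^{p^*}}\to\infty\quad\text{and}\quad\frac1{|\mu_{w_k}|^{p^*}}+\sum_{u\in\Chi^{n_k}(w_k)}\frac1{|\mu_u|^{p^*}}\to\infty
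\]
on the other spaces.

\begin{remark}
For $(f,g)=(e_v,0)$, the two cases in the sufficiency proof of \cite[Theorem 5.2]{GrPa23} correspond to taking $t=0$ or $t=1/s$ in the vector $z=f-tx$ of Lemma \ref{l-dist}. Each of these choices makes one of the two errors vanish. Our value of $t$ balances the errors, which is why no cases are needed.
\end{remark}

We turn to weights on the operator. For $w\in V$ and $u\in\Chi^n(w)$ put
\[
\lambda(w\to u)=\prod_{j=0}^{n-1}\lambda_{\prt^j(u)},\qquad L_n(w)=\big\|(\lambda(w\to u))_{u\in\Chi^n(w)}\big\|_{p^*}.
\]

\begin{theorem}[Grosse-Erdmann and Papathanasiou]\label{t-weighted}
Let $\lambda$ be a weight on a directed tree $V$ such that $B_\lambda$ is bounded on $X$, where $X=\ell^p(V)$, $1\leq p<\infty$, or $X=c_0(V)$.

{\rm (a)} These three properties are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $B_\lambda$ is hypercyclic;
\item $B_\lambda$ is weakly mixing;
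\item for some sequence $(n_k)_k$, every $v\in V$ satisfies
\[
L_{n_k}(v)\to\infty\quad\text{and, if $V$ is unrooted,}\quad\frac{1+L_{n_k}(\prt^{n_k}(v))}{|\lambda(\prt^{n_k}(v)\to v)|}\to\infty .
\]
\end{enumerate}

{\rm (b)} The mixing property of $B_\lambda$ is equivalent to {\rm (iii)} with $n_k=k$.
\end{theorem}

\begin{proof}
Fix $v_0\in V$. Every vertex is joined to $v_0$ by a unique undirected path, so the rules $\mu_{v_0}=1$ and $\mu_{\prt(u)}=\lambda_u\mu_u$ define a weight $\mu$. The map $\phi(f)=(\mu_vf(v))_v$ is a linear isometry from the corresponding weighted space onto $X$, and
\[
(B_\lambda\phi(f))(w)=\sum_{u\in\Chi(w)}\lambda_u\mu_uf(u)=\mu_w(Bf)(w).
\]
Hence $B=\phi^{-1}B_\lambda\phi$ is bounded and has the same dynamical properties as $B_\lambda$. Since $\mu_w=\lambda(w\to u)\mu_u$ for $u\in\Chi^n(w)$, we find
\[
M_n(v)=\frac{1+L_n(v)}{|\mu_v|},\qquad M_n(\prt^n(v))=\frac{1+L_n(\prt^n(v))}{|\mu_v|\,|\lambda(\prt^n(v)\to v)|},
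\]
and Theorem \ref{t-main} applies.
\end{proof}

By \eqref{eq-comp}, the numerator $1+L$ in (iii) may be replaced by $\max(1,L)$ on $\ell^1(V)$ and by $(1+L^{p^*})^{1/p^*}$ on the other spaces. This gives the conditions of \cite[Theorems 4.4 and 5.3]{GrPa23}.

The proof of Theorem \ref{t-main} also shows why hypercyclicity and weak mixing coincide for these operators: at each time $n$, one pair of vectors controls a dense set of pairs.

\begin{corollary}\label{c-pair}
In the setting of Theorem \ref{t-main}, let $h\in X$ be strictly positive. Then, for all finitely supported $f,g$ and all $n\geq1$,
\[
d_n(f,g)\leq d_n(h,-h)\sum_{v\in V}\frac{|f(v)|+|g(v)|}{h(v)}.
\]
In particular, $B$ is hypercyclic if and only if $\liminf_n d_n(h,-h)=0$, and it is mixing if and only if $\lim_n d_n(h,-h)=0$.
\end{corollary}

\begin{proof}
By \eqref{eq-nec} and \eqref{eq-suf}, both $d_n(0,-e_v)$ and $d_n(e_v,0)$ are at most $d_n(h,-h)/h(v)$; recall that $d_n(e_v,0)=0$ if $\prt^n(v)$ does not exist. The estimate follows because $d_n$ is a seminorm, and the rest follows from Proposition \ref{p-dist}.
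\end{proof}

\section{Outlook}

The proofs of Lemma \ref{l-dist} and Corollary \ref{c-pair} use neither connectedness nor the absence of cycles. Both results therefore hold for the shift $B$ on any countable directed graph in which each vertex has at most one parent; such graphs arise in \cite{CEMP26}. The same is true of Theorem \ref{t-main} if one always imposes both limits in (iii) and reads $M_n(\prt^n(v))$ as $\infty$ when the ancestor does not exist.

Vertices with two parents can make the method fail. Let $B$ be the usual backward shift on $\ell^p(\NN)$, and consider $T(x,y)=(B(x+y),B(x+y))$ on $\ell^p(\NN)\times\ell^p(\NN)$. This is the backward shift of the graph on $\NN\times\{1,2\}$ with an edge from $(n,i)$ to $(n+1,j)$ for all $n,i,j$. On the diagonal, $T$ acts as $2B$, which is mixing by Theorem \ref{t-weighted}. Hence $d_n(h,-h)\to0$ for every strictly positive $h$ in the diagonal. Yet $T$ is not hypercyclic, because its range lies in the diagonal.

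\begin{problem}
For which directed graphs does the last assertion of Corollary \ref{c-pair} hold for every weight that makes $B$ bounded and every strictly positive $h$?
\end{problem}

\end{document}
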